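\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inj}{\Phi^{\mathrm{inj}}}
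\newcommand{\fin}{\Phi^{\mathrm{fin}}}

\begin{document}

\title[Harish-Chandra modules in indefinite type]{Classification of Non-integrable Harish-Chandra Modules for Indefinite Kac-Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be an indecomposable symmetrisable Kac-Moody algebra of indefinite type whose Cartan matrix satisfies $a_{ij}a_{ji}\leq 4$. This condition holds in all simply laced types, and in all hyperbolic types of rank at least three. We classify the non-integrable simple weight modules with finite weight multiplicities, for $\fg$ and for its current algebras $\fg\ot S$. Up to the Weyl group and the Chevalley involution, each is parabolically induced from a cuspidal module for a Levi subalgebra of finite type. We also show that the corresponding problem for integrable modules is wild, already for a simply laced hyperbolic algebra of rank four.
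\end{abstract}

\maketitle

\section{Introduction}

Simple weight modules with finite weight multiplicities are understood for two of the three classes of Kac-Moody algebras. In finite type, the parabolic induction theorem of Fernando \cite{Fe} and Futorny reduces their classification to that of cuspidal modules, which was completed by Mathieu \cite{Ma}. In affine type, the integrable modules were found by Chari and Pressley \cite{Ch,CP1}, and the remaining ones were treated by Futorny and Tsylke \cite{FT} and by Dimitrov and Grantcharov \cite{DG}. Britten, Lau, and Lemire \cite{BLL,La} extended the finite type theory to current algebras. In indefinite type there are the highest and lowest weight modules, the adjoint module, and further integrable modules constructed by Borcherds \cite{Bo}; see \cite{CP2} for a discussion. We know of no earlier classification or parabolic induction theorem in this case.

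This paper supplies such a theorem. Let $\fg=\fg(A)$ be a complex Kac-Moody algebra with Cartan subalgebra $\fh$, where $A=(a_{ij})_{i,j\in I}$ is indecomposable, symmetrisable, and of indefinite type. Let $S$ be a finitely generated commutative unital $\C$-algebra, and put $\cG=\fg\ot S$. The principal case is $S=\C$. A {\em Harish-Chandra module} is a $\cG$-module which is a direct sum of finite dimensional weight spaces for $\fh\ot 1$. It is {\em integrable} if all real root vectors of $\fg\ot 1$ act locally nilpotently. Our main result requires the hypothesis
\begin{equation}\tag{H}
a_{ij}a_{ji}\leq 4\quad\hbox{for all }i,j\in I,
\end{equation}
which is satisfied by every simply laced matrix, including $E_{10}$ and $E_{11}$, and by every hyperbolic matrix of rank at least three. Under (H), we prove that {\em every non-integrable simple Harish-Chandra module is, up to the Weyl group and the Chevalley involution, parabolically induced from a cuspidal module for a Levi subalgebra of finite type} (Theorem \ref{thm-ind}). These cuspidal modules are known \cite{Ma,BLL}, and we obtain a classification up to isomorphism (Theorem \ref{thm-main}). In particular, the non-integrable loop modules of the affine theory have no counterpart.

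As in \cite{Fe,DMP,La}, we begin by separating the real roots which act injectively from those which act locally nilpotently. In indefinite type, the resulting partition could a priori be cut out by any hyperplane through the imaginary cone, or by no hyperplane at all. Two ingredients exclude these possibilities. The first is geometric: under (H), any intersection of two open half-spaces which meets the imaginary cone contains a limit direction of real roots. This is proved in Section 2, with no restriction on the signature of $A$. The second, in Section 3, is a pair of inequalities for weight multiplicities along imaginary roots. For an unwanted partition, they bound a sequence of root multiplicities which we know to be unbounded. Section 4 determines which induced modules have finite weight multiplicities, and when two of them are isomorphic.

Section 5 explains why integrable modules are set aside. We attach a simple integrable Harish-Chandra module to each finite dimensional simple module for an algebra of Temperley-Lieb type. For simply laced $A$, this gives one module for every irreducible local system on the Dynkin diagram, so the integrable problem is wild as soon as the diagram has two independent cycles (Corollary \ref{cor-wild}).

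\section{Limit roots and root multiplicities}

We keep the above assumptions on $A$, but (H) is assumed only where stated. Our reference for Kac-Moody algebras is \cite{Kac}. We write $e_i,f_i$ for the Chevalley generators, $\ga_i$ for the simple roots, $W$ for the Weyl group, $Q$ for the root lattice, $\Delta$ for the set of roots, and $\Phi$ for the set of real roots. Thus $a_{ij}=\la\ga_j,\ga_i^\vee\ra$. The invariant form is chosen so that the $(\ga_i,\ga_i)$ are positive rational numbers. Let $Q_\R=\bigoplus_i\R\ga_i$ and $Q_\R^+=\sum_i\R_{\geq0}\ga_i$. By the {\em radical} we mean the radical of the form on $Q_\R$. Subsets $J\subseteq I$ are viewed as subdiagrams, and a subscript $J$ marks the objects attached to them. For $x\in Q_\R$, we denote by $x_J$ the part of $x$ supported on $J$.

We use the following consequence of \cite[Theorem 4.3]{Kac}.
\begin{enumerate}
\item[(V)] Let $K\subseteq I$ be connected and not of finite type. Suppose that $y\in Q_\R^+$ is supported on $K$, with $(y,\ga_k)\geq0$ for all $k\in K$. Then $(y,\ga_k)=0$ for all $k\in K$, and $y=0$ if $K$ is indefinite.
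\end{enumerate}
In particular, the radical meets $Q_\R^+$ only in $0$. The same theorem gives an element $\zeta\in Q$ with positive coordinates such that $(\zeta,\ga_i)<0$ for all $i$. Note also that a $W$-stable subspace of $Q_\R$ which is not in the radical contains a simple root, and so equals $Q_\R$ by connectedness.

Consider the closed convex cones
$$Z=\bigcap_{w\in W}wQ_\R^+,\qquad F=\{x\in Q_\R^+\ :\ (x,\ga_i)\leq0\hbox{ for all }i\in I\}.$$
The {\em imaginary cone} $Z$ contains $F$ and all positive imaginary roots, and it contains no line. Its interior $Z^\circ$ contains $\zeta$. Every nonzero element of $F\cap Q$ with connected support is an imaginary root \cite[Theorem 5.4]{Kac}.

\begin{lemma}\label{lem-cone}
Every $x\in Z$ satisfies $(x,x)\leq0$, and at least one of the following holds:
\begin{enumerate}
\item[{\rm (a)}] $Wx$ contains an element of $F$ with support $I$;
\item[{\rm (b)}] $Wx$ contains an element whose support is a proper subset of $I$;
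\item[{\rm (c)}] $0$ is in the closure of $Wx$.
\end{enumerate}
Case {\rm (a)} holds if and only if $x\in Z^\circ$, and then $(x,x)<0$. In particular, $Z^\circ\cap Q\subseteq\Delta$.
\end{lemma}

\begin{proof}
Put $x_0=x$. If $x_n\notin F$, choose $i_n$ so that $\la x_n,\ga_{i_n}^\vee\ra$ is maximal, and let $x_{n+1}=s_{i_n}x_n$. The coordinates of $x_n$ are non-negative and non-increasing, so the sequence stops at, or converges to, a point $y\in F$. Hence $(x,x)=(y,y)\leq0$. If $K\subseteq I$ and $(y,\ga_k)=0$ for all $k\in K$, then
\begin{equation}\label{eq-K}
(y_K,\ga_k)=-(y_{I\setminus K},\ga_k)\geq0\quad\hbox{for all }k\in K.
\end{equation}

If the sequence stops, then (a) or (b) holds. Otherwise, let $J$ be the set of indices which are used infinitely often. Then $(y,\ga_j)=0$ for $j\in J$, and $x_n-y$ is supported on $J$ for large $n$. The $x_n$ are distinct, so $J$ has a component $K$ which is not of finite type. If $K=I$, then $y=0$ by (V), and (c) holds. If $K\neq I$, choose $i\notin K$ adjacent to $K$. Then $i\notin J$. By (V), equality holds in \eqref{eq-K}, so the $i$th coordinate of $y$ is zero. The same is true of $x_n$ for large $n$, which gives (b).

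Now let $y\in F$ have support $I$, and put $J=\{j:(y,\ga_j)=0\}$. By (V), $J\neq I$, so $(y,y)<0$. For each component $K$ of $J$, one of the inequalities \eqref{eq-K} is strict, so $K$ is of finite type. The finite group $W_J$ fixes $y$ and moves every point sufficiently near $y$ into $F$. Thus $y\in Z^\circ$. Conversely, a point of $Z^\circ$ cannot satisfy (b). If it satisfied (c), it would be isotropic, hence a local maximum of the quadratic form, hence in the radical. This is impossible.
\end{proof}

The growth of root multiplicities along a single imaginary root string was studied in \cite{CCMTZ}. We need the following uniform statement.

\begin{lemma}\label{lem-mult}
If $\gamma_n\in Z^\circ\cap Q$ and $(\gamma_n,\gamma_n)\to-\infty$, then $\dim\fg_{\gamma_n}$ is unbounded.
\end{lemma}

\begin{proof}
Let $\ga,\ga'$ be distinct roots with $(\ga,\ga')<0$. By a theorem of Marquis \cite[Theorem A]{Mar}, $[x,x']\neq0$ for all nonzero $x\in\fg_\ga$ and $x'\in\fg_{\ga'}$. Therefore
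\begin{equation}\label{eq-mono}
\dim\fg_{\ga+\ga'}\geq\max(\dim\fg_\ga,\dim\fg_{\ga'}).
\end{equation}

By Lemma \ref{lem-cone}, we may assume that the $\gamma_n$ are distinct elements of $F$ with support $I$. The monoid $F\cap Q$ has finitely many nonzero generators $\gb_1,\ldots,\gb_r$. Splitting these into connected components, we may assume that they are imaginary roots. After passing to a subsequence, Dickson's lemma allows us to write
$$\gamma_n\in\gamma+k_n\gb+\textstyle\sum_j\N\gb_j,\qquad k_n\to\infty,$$
where $\gb$ is one of the $\gb_j$, and $\gamma=\gamma_1$ has greater height than every $\gb_j$. Since $\gb_j\in F$ is not in the radical, it has negative product with every vector whose coordinates are all positive. By \eqref{eq-mono}, the sequence $d_k=\dim\fg_{\gamma+k\gb}$ is non-decreasing and $\dim\fg_{\gamma_n}\geq d_{k_n}$. It remains to show that $d_k$ is unbounded.

If $(\gb,\gb)<0$, then $\bigoplus_{k>0}\fg_{k\gb}$ is an infinite dimensional free Lie algebra \cite[Corollary 9.12]{Kac}. Thus $\dim\fg_{k\gb}$ is unbounded, and \eqref{eq-mono} applies. If $(\gb,\gb)=0$, then the spaces $\fg_{k\gb}$, $k\neq0$, generate an infinite Heisenberg algebra, by the same reference. In this case $\gb$ has proper support, so there is a $k_0$ with $[\fg_{-k\gb},\fg_\gamma]=0$ for all $k\geq k_0$. Since $(\gamma,\gb)\neq0$, any nonzero element of $\fg_\gamma$ generates a Fock module under the spaces $\fg_{k\gb}$ with $|k|\geq k_0$. The graded pieces of this module have unbounded dimension.
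\end{proof}

A {\em limit root} \cite{HLR,Dy} is a nonzero vector of the form $\xi=\lim\epsilon_n\gb_n$, where $\gb_n\in\Phi_+$ and the $\epsilon_n$ are positive numbers tending to $0$. The set $\Lambda$ of limit roots is stable under $W$ and under positive scalars, and $\Lambda\cup\{0\}$ is closed. Dyer \cite[Theorems 5.1 and 5.4]{Dy} proved, in every type, that
\begin{equation}\label{eq-dyer}
Z\hbox{ is the convex cone generated by }\Lambda.
\end{equation}
In finite type $Z=0$, and in affine type $\Lambda=\R_{>0}\delta$, where $\delta$ is the null root. For $\xi=\lim\epsilon_n\gb_n$ and $x\in Q_\R$, the formula for a reflection gives
\begin{equation}\label{eq-refl}
\tfrac12\epsilon_n^2(\gb_n,\gb_n)\,s_{\gb_n}x\longrightarrow-(x,\xi)\,\xi.
\end{equation}
This implies the minimality property of \cite{DHR}:
\begin{equation}\label{eq-min}
\R_{>0}W\eta\hbox{ is dense in }\Lambda,\hbox{ for every }\eta\in\Lambda.
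\end{equation}
Indeed, $W\eta$ spans $Q_\R$, so we may take $x\in W\eta$ with $(x,\xi)\neq0$ in \eqref{eq-refl}. The limit is a positive multiple of $\xi$ because it lies in $Z$. Property \eqref{eq-min} is trivially true in affine type.

A {\em wedge} is a set $\{x\in Q_\R:\varphi(x)>0>\psi(x)\}$, where $\varphi$ and $\psi$ are linear forms. We say that a connected diagram has the {\em wedge property} if every wedge which meets $Z$ also meets $\Lambda$. Finite and affine diagrams clearly have this property.

\begin{lemma}\label{lem-product}
Let $J_1,J_2\subset I$ be disjoint, non-adjacent, connected subdiagrams which are not of finite type. If $J_1$ has the wedge property, then $\Lambda_{J_1}+\Lambda_{J_2}\subseteq\Lambda$.
\end{lemma}

\begin{proof}
For $k=1,2$, we first find $g_k\in W_{J_k}$, limit roots $\eta_k,\eta_k'\in\Lambda_{J_k}$, a constant $c_k\neq0$, and a sequence $a_k(n)\to\infty$, such that
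\begin{equation}\label{eq-power}
a_k(n)^{-1}g_k^nx\longrightarrow c_k(x,\eta_k')\,\eta_k\quad\hbox{for all }x\in Q_\R.
\end{equation}
If $J_k$ is affine, take a nontrivial translation, with $a_k(n)=n^2$ and $\eta_k=\eta_k'=\delta$; see \cite[\S6.5]{Kac}. If $J_k$ is indefinite, choose $\gb,\gb'\in\Phi_{J_k}$ with
$$N=\la\gb,\gb'^\vee\ra\la\gb',\gb^\vee\ra>4.$$
Such pairs exist: if $\epsilon_n\gb_n\to\xi\in\Lambda_{J_k}$ and $i\in J_k$ satisfies $(\xi,\ga_i)\neq0$, then $N\to\infty$ for the pairs $(\gb_n,\ga_i)$. The roots $\gb,\gb'$ span a nondegenerate plane, and $g_k=s_\gb s_{\gb'}$ is trivial on its orthogonal complement. On the plane, $g_k$ has eigenvalues $\theta_k^{\pm1}$, where $\theta_k>1$ and $\theta_k+\theta_k^{-1}=N-2$. The two eigenlines are isotropic. They contain the nonzero limits of $\theta_k^{-n}g_k^{\pm n}\gb$, so they are spanned by limit roots $\eta_k,\eta_k'$. This gives \eqref{eq-power} with $a_k(n)=\theta_k^n$. Note that $\theta_k$ is a unit in a real quadratic field.

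We claim that the $g_k$ can be chosen so that every positive number is a limit of ratios $a_1(n)/a_2(m)$ with $n,m\to\infty$. This is clear if either diagram is affine. Otherwise, it is enough to make $\log\theta_1/\log\theta_2$ irrational. Fix $g_2$, and suppose that no choice of $g_1$ achieves this. Then every possible $\theta_1$ has a power in common with $\theta_2$. It therefore lies in $\mathbb{Q}(\theta_2)$, and is a power of the fundamental unit $u$ of that field. Fix distinct $i,j\in J_1$, and put $r(x)=(x,\ga_i)/(x,\ga_j)$ on the span of $J_1$. Let $\xi=\lim\epsilon_n\gb_n\in\Lambda_{J_1}$ be orthogonal to neither $\ga_i$ nor $\ga_j$. Comparing the large eigenvalues of $s_{\gb_n}s_i$ and $s_{\gb_n}s_j$, which are asymptotic to the corresponding values of $N$, we obtain
$$r(\xi)^2\,\frac{(\ga_j,\ga_j)}{(\ga_i,\ga_i)}\in u^\Z.$$
The positive values of $r$ on $\Lambda_{J_1}$ thus lie in a closed discrete subset of $\R_{>0}$. On the interior of $F_{J_1}$, the function $r$ is positive. It is not constant there, since an identity $(x,\ga_i)=c(x,\ga_j)$ with $c>0$ fails at $x=\ga_i$. Hence there are $0<b<c$ such that the wedge
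$$\{x\ :\ c(x,\ga_j)<(x,\ga_i)<b(x,\ga_j)\}$$
meets $Z_{J_1}$ but not $\Lambda_{J_1}$. This contradiction proves the claim.

Join the supports of $\eta_1'$ and $\eta_2'$ by a shortest path in $I$, with interior vertices $i_1,\ldots,i_p$. At least one of these is outside $J_1\cup J_2$. The root $\ga=s_{i_p}\cdots s_{i_2}\ga_{i_1}$ has support $\{i_1,\ldots,i_p\}$, so $(\ga,\eta_k')<0$ for $k=1,2$. The roots
$$g_1^ng_2^m\ga=g_1^n\ga+g_2^m\ga-\ga$$
are positive. Dividing by $a_2(m)$ and using \eqref{eq-power} and the claim, we see that $\Lambda$ contains $tb_1\eta_1+b_2\eta_2$ for all $t>0$, where $b_k=c_k(\ga,\eta_k')\neq0$. The $b_k$ are positive since $\Lambda\subset Q_\R^+$. Thus $\R_{>0}\eta_1+\R_{>0}\eta_2\subseteq\Lambda$. The lemma follows on applying $W_{J_1}\times W_{J_2}$ and \eqref{eq-min}.
\end{proof}

\begin{proposition}\label{prop-wedge}
If {\rm (H)} holds, then every wedge which meets $Z$ contains a limit root.
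\end{proposition}

\begin{proof}
By induction on $|I|$, we may assume that all connected proper subdiagrams have the wedge property. Let $\Omega=\{\varphi>0>\psi\}$ meet $Z$. Since $A$ is indefinite, (H) forces $|I|\geq3$, so $\ker\varphi\cap\ker\psi\neq0$. Thus $\Omega$ is a union of lines. As $Z$ contains no line, $\Omega$ meets the boundary $\partial Z$.

Suppose first that some $x\in\Omega\cap\partial Z$ satisfies Lemma \ref{lem-cone}(b). After applying an element of $W$ to $x$ and $\Omega$, we may assume that $x$ has proper support, with components $J_1,\ldots,J_q$. Then $x_{J_k}\in Z_{J_k}$, so by \eqref{eq-dyer}, $x$ is a sum of elements of $\bigcup_k\Lambda_{J_k}$. Apply Carath\'eodory's theorem to their images under $(\varphi,\psi):Q_\R\to\R^2$. It shows that $\Omega$ contains a sum of at most two elements of $\bigcup_k\Lambda_{J_k}$. If these come from the same $J_k$, then $\Omega$ meets $Z_{J_k}$, and hence meets $\Lambda_{J_k}\subseteq\Lambda$. If not, their sum is in $\Lambda$ by Lemma \ref{lem-product}.

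Otherwise, every point of $\Omega\cap\partial Z$ satisfies Lemma \ref{lem-cone}(c), and is therefore isotropic. We show that any such point $x$ is a limit root. Since $x$ is not in the radical, the isotropic cone is smooth at $x$. There is thus an open neighbourhood $B\subseteq\Omega$ of $x$ such that $B^-=\{y\in B:(y,y)<0\}$ is connected and dense in $\{y\in B:(y,y)\leq0\}$. The set $B^-$ meets $Z^\circ$ and misses $\partial Z$, so
\begin{equation}\label{eq-local}
B^-\subseteq Z^\circ\qquad\hbox{and}\qquad\{y\in B:(y,y)\leq0\}\subseteq Z.
\end{equation}
It follows that the form is positive semidefinite on $x^\perp$. Indeed, if $(v,x)=0$ and $(v,v)<0$, then $x\pm tv\in Z^\circ$ for small $t>0$, which would give $x\in Z^\circ$.

By \eqref{eq-dyer}, there is a $\xi\in\Lambda$ with $x+t\xi\in Z$ for all $t\geq-1$. The quadratic form is non-positive on $Z$, so $(x,\xi)=0$ and $(\xi,\xi)\leq0$. By semidefiniteness, $\xi$ is orthogonal to $x^\perp$. Hence $v=\xi-cx$ is in the radical for some $c\in\R$. By \eqref{eq-local}, $x\pm tv\in Z$ for small $t>0$. Since $W$ fixes $v$ and $0\in\ol{Wx}$, we obtain $\pm tv\in Z$. Thus $v=0$ and $x\in\Lambda$.
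\end{proof}

\section{Parabolic induction}

In this section, $V$ is a simple Harish-Chandra module for $\cG=\fg\ot S$. We identify $\fg$ with $\fg\ot1$, write $m(\mu)=\dim V_\mu$, and denote the set of weights of $V$ by $\Pi(V)$. It lies in a single coset of $Q$. For each $\ga\in\Phi$, fix a nonzero $x_\ga\in\fg_\ga$. The first lemma is due to Fernando \cite{Fe}; see also \cite[Section 2]{La}.

\begin{lemma}\label{lem-shadow}
For $\ga\in\Phi$, the action of $x_\ga$ on $V$ is either injective or locally nilpotent. In the second case, each ray $\mu+\N\ga$ contains only finitely many weights.
\end{lemma}

\begin{proof}
Since $\mathrm{ad}\,x_\ga$ is locally nilpotent on $\cG$, the vectors killed by a power of $x_\ga$ form a submodule. This proves the first statement. Suppose that $x_\ga$ is locally nilpotent and that $\mu+\N\ga$ contains infinitely many weights. We may assume that $\mathrm{Re}\,\la\mu,\ga^\vee\ra\geq0$. For infinitely many $n>0$, there is a nonzero $v_n\in V_{\mu+n\ga}$ killed by $x_\ga$. The vectors $x_{-\ga}^nv_n\in V_\mu$ are nonzero, and the Casimir element of $\mathfrak{sl}_2$ acts on them by distinct scalars. This contradicts $m(\mu)<\infty$.
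\end{proof}

Let $\Phi=\inj\sqcup\fin$ be the resulting partition into {\em injective} and {\em locally finite} roots. A real root $\ga$ is {\em integrable} if $\pm\ga\in\fin$. Since $m(\mu+\ga)\geq m(\mu)$ for $\ga\in\inj$, and $m$ is invariant under reflections in integrable roots, Lemma \ref{lem-shadow} has two consequences:
\begin{enumerate}
\item[(R1)] A real root is injective if some positive multiple of it is a sum of injective roots.
\item[(R2)] If $\ga$ is integrable, then $s_\ga\inj=\inj$.
\end{enumerate}

The next lemma brings in the imaginary roots.

\begin{lemma}\label{lem-ineq}
Let $\gamma\in\Delta$.
\begin{enumerate}
\item[{\rm (i)}] If $\gl\in\Pi(V)$ and $(\gl,\gamma)\neq0$, then $\dim\fg_\gamma\leq m(\gl+\gamma)+m(\gl-\gamma)$.
\item[{\rm (ii)}] Suppose that $(\gamma,\gamma)<0$ and that the elements of $\fg_\gamma$ act locally nilpotently. If $\mu\in\fh^*$ and $\mathrm{Re}\,(\mu+\gamma,\gamma)<0$, then $m(\mu+\gamma)\leq m(\mu)$.
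\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K_\pm\subseteq\fg_{\pm\gamma}$ be the annihilators of a nonzero vector $v\in V_\gl$. Their codimensions are at most $m(\gl\pm\gamma)$. For $x\in K_+$ and $y\in K_-$, we have $0=[x,y]v=(x,y)(\gl,\gamma)v$. Thus $K_+$ and $K_-$ are orthogonal under the perfect pairing between $\fg_\gamma$ and $\fg_{-\gamma}$, and their codimensions add up to at least $\dim\fg_\gamma$.

(ii) Choose an $\mathfrak{sl}_2$-triple $(x,h,y)$ with $x\in\fg_\gamma$ and $y\in\fg_{-\gamma}$. A nonzero vector of $V_{\mu+\gamma}$ killed by $y$ would generate a finite dimensional $\mathfrak{sl}_2$-module with lowest weight $2(\mu+\gamma,\gamma)/(\gamma,\gamma)$. This number has positive real part, which is impossible. Hence $y:V_{\mu+\gamma}\to V_\mu$ is injective.
\end{proof}

If all weights of $V$ are orthogonal to $Q$, then no two of them differ by a simple root. In that case $e_i\ot S$ and $f_i\ot S$ act by zero, and $\dim V=1$. So if $\dim V>1$, there is a weight $\gl$ with $(\gl,Q)\neq0$.

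\begin{corollary}\label{cor-bounded}
If $\dim V>1$, then the weight multiplicities of $V$ are unbounded. In particular, $\fin\neq\emptyset$.
\end{corollary}

\begin{proof}
Choose $\gl\in\Pi(V)$ and $\gamma\in Z^\circ\cap Q$ with $(\gl,\gamma)\neq0$, and apply Lemmas \ref{lem-mult} and \ref{lem-ineq}(i) to the multiples of $\gamma$. If all real roots were injective, then $m$ would be constant on $\gl+Q$.
\end{proof}

We call a subset $D\subseteq Q_\R$ {\em nilpotent} (for $V$) if the elements of $\fg_\gamma$ act locally nilpotently for every root $\gamma\in D$.

\begin{proposition}\label{prop-line}
Suppose that $\dim V>1$. Let $D$ be a nilpotent open convex cone such that $Z\subseteq\ol D\cup-\ol D$. Then $Z^\circ\subseteq D$ or $-Z^\circ\subseteq D$.
\end{proposition}

\begin{proof}
The set $Z^\circ$ is open and connected, and $D$ is the interior of $\ol D$. It therefore suffices to show that there is no $z\in Z^\circ\cap\ol D\cap-\ol D$.

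Suppose there is, and fix a weight $\gl$ with $(\gl,Q)\neq0$. Choose $\gamma_n\in Q$ such that $\gamma_n-nz$ is bounded and $(\gl,\gamma_n)\neq0$. The cone $D$ contains arbitrarily large balls, so there is a $\gb\in Q$ with $\gb\pm(\gamma_n-nz)\in D$ for all $n$. Since $\pm z\in\ol D$, we have $\gb\pm\gamma_n\in D$.

For large $n$, the vectors $\gamma_n$ and $\gamma_n\pm\gb$ lie in $Z^\circ$, so $\gamma_n$ and $\gb\pm\gamma_n$ are roots of negative norm. Moreover,
$$(\gl\pm\gamma_n,\gb\pm\gamma_n)=n^2(z,z)+O(n)$$
has negative real part. Lemma \ref{lem-ineq}(ii), with $\mu=\gl-\gb$, gives $m(\gl\pm\gamma_n)\leq m(\gl-\gb)$. By Lemma \ref{lem-ineq}(i), $\dim\fg_{\gamma_n}\leq2m(\gl-\gb)$. This contradicts Lemma \ref{lem-mult}.
\end{proof}

\begin{proposition}\label{prop-nil}
Suppose that {\rm (H)} holds and $V$ is not integrable. Then $Z^\circ$ or $-Z^\circ$ is nilpotent.
\end{proposition}

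\begin{proof}
The span of the nonempty set $\inj$ contains every non-integrable real root, so it is stable under the reflections in those roots. By (R2), it is stable under the other reflections as well. Hence $\inj$ spans $Q_\R$. Let $D$ be the interior of the convex cone generated by $-\inj$. Then $D\neq\emptyset$ and $-\inj\subseteq\ol D$.

We check that $D$ is nilpotent. Let $\gamma\in D\cap Q$. Then $-\gamma$ is interior to the cone generated by finitely many roots $\gb_1,\ldots,\gb_r\in\inj$. These span $Q_\R$, and $-d\gamma=\sum_kc_k\gb_k$ for some positive integers $d,c_1,\ldots,c_r$. By Corollary \ref{cor-bounded}, there is a root $\ga\in\fin$. Given $\mu\in\Pi(V)$, choose $N>0$ with $m(\mu+N\ga)=0$ and $N\ga\in\sum_k\Z\gb_k$. For large $n$, we have $N\ga-nd\gamma\in\sum_k\N\gb_k$, and so
$$m(\mu+nd\gamma)\leq m(\mu+N\ga)=0.$$

By Proposition \ref{prop-line}, it remains to prove that $Z\subseteq\ol D\cup-\ol D$. Suppose that $z\in Z$ lies in neither cone. Then there are linear forms $\varphi,\psi$, both non-negative on $\ol D$, with $\varphi(z)>0>\psi(z)$. The wedge $\Omega=\{\varphi>0>\psi\}$ misses $\ol D\cup-\ol D$, so every real root in $\Omega\cup-\Omega$ is integrable. By Proposition \ref{prop-wedge}, $\Omega$ contains a limit root $\xi=\lim\epsilon_n\gb_n$. For large $n$, the root $\gb_n$ lies in $\Omega$ and is therefore integrable. Choose $\ga\in\inj$ with $(\ga,\xi)\neq0$. Then $s_{\gb_n}\ga$ is injective by (R2). But \eqref{eq-refl} shows that $s_{\gb_n}\ga\in\Omega\cup-\Omega$ for large $n$, a contradiction.
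\end{proof}

\begin{proposition}\label{prop-restricted}
Suppose that $Z^\circ$ is nilpotent. For each $\gl\in\fh^*$, there are only finitely many $\ga\in\Delta_+$ with $\gl+\ga\in\Pi(V)$.
\end{proposition}

\begin{proof}
Replacing $\zeta$ by a multiple, we may assume that $\la\zeta,\ga_i^\vee\ra\leq-2$ and $\mathrm{Re}\,(\gl+\zeta,\ga_i)<0$ for all $i$. For any $\ga\in\Delta_+$, both $\zeta+\ga$ and $\zeta+2\ga$ are then in $Z^\circ$. This is clear if $\ga$ is imaginary, and if $\ga$ is real, they lie on the segment from $\zeta$ to $s_\ga\zeta$.

The numbers $(\ga,\ga)$ are bounded above. As the height of $\ga$ tends to infinity, the real parts of
$$(\zeta+\ga,\zeta+\ga),\qquad(\gl+\ga,\zeta+\ga),\qquad(\gl+\zeta+2\ga,\zeta+2\ga)$$
therefore tend to $-\infty$. If $\gl+\ga$ is a weight and $\ga$ has large height, the two parts of Lemma \ref{lem-ineq} give
$$\dim\fg_{\zeta+\ga}\leq m(\gl+\zeta+2\ga)+m(\gl-\zeta)\leq m(\gl)+m(\gl-\zeta).$$
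By Lemma \ref{lem-mult}, this holds for only finitely many $\ga$.
\end{proof}

Let $J\subset I$ be of finite type, possibly empty or disconnected. Put
$$\fl_J=\fh\oplus\bigoplus_{\ga\in\Phi_J}\fg_\ga,\qquad\fn_J^\pm=\bigoplus_{\ga\in\Delta_+\setminus\Phi_J}\fg_{\pm\ga},\qquad\cL_J=\fl_J\ot S,\qquad\cN_J^\pm=\fn_J^\pm\ot S.$$
The {\em $J$-height} of an element of $Q$ is the sum of its coordinates outside $J$. A simple Harish-Chandra module $E$ for $\cL_J$ is {\em cuspidal} if $x_\ga$ acts injectively on it for every $\ga\in\Phi_J$. For $J=\emptyset$, this just means that $E$ is a character of $\fh\ot S$. Letting $\cN_J^+$ act on $E$ by zero, we form the module $\cU(\cG)\ot_{\cU(\cL_J\oplus\cN_J^+)}E$. It is graded by $J$-height with top component $E$, so it has a unique simple quotient $L_J(E)$.

Each element $w$ of the group $\pm W\subset GL(\fh^*)$ is induced by an automorphism of $\fg$; for $w=-1$, this is the Chevalley involution. Twisting by such an automorphism gives a module ${}^wV$ with $\Pi({}^wV)=w\Pi(V)$. Two choices of automorphism differ by a character of $Q$, so ${}^wV$ is well defined up to isomorphism.

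We can now give the main result of this section.

\begin{theorem}\label{thm-ind}
Let $V$ be a simple Harish-Chandra module for $\cG$. Assume one of the following:
\begin{enumerate}
\item[{\rm (i)}] Condition {\rm (H)} holds and $V$ is not integrable.
\item[{\rm (ii)}] The set $\Pi(V)$ lies in a translate of a half-space of $Q_\R$.
\end{enumerate}
Then $V\cong{}^wL_J(E)$ for some $w\in\pm W$, some $J\subset I$ of finite type, and some cuspidal $\cL_J$-module $E$.
\end{theorem}

\begin{proof}
We may assume that $\dim V>1$. Then $Z^\circ$ or $-Z^\circ$ is nilpotent. In case (i), this is Proposition \ref{prop-nil}. In case (ii), some open half-space is nilpotent, and Proposition \ref{prop-line} applies to it. Twisting by $-1$ if necessary, we assume that $Z^\circ$ is nilpotent. This property is preserved under twisting by $W$.

By Proposition \ref{prop-restricted}, the set $\inj\cap\Phi_+$ is finite. Twist by an element of $W$ to make it as small as possible. Then $\ga_i\in\inj$ implies $-\ga_i\in\inj$, since otherwise a twist by $s_i$ would make it smaller. Let $J=\{i:\ga_i\in\inj\}$. By (R1), $\Phi_J\subseteq\inj$, so $J$ is of finite type.

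We claim that $\inj\cap\Phi_+\subseteq\Phi_J$. Otherwise, take a counterexample $\ga$ of minimal height. It is not simple, so there is an $i$ for which $\gb=s_i\ga=\ga-n\ga_i$ is a positive root with $n>0$. Either $-\ga_i$ is injective or $\ga_i$ is integrable, so $\gb\in\inj$ by (R1) or (R2). Hence $\gb\in\Phi_J$. Now $n\ga_i=\ga+(-\gb)$ is a sum of injective roots, so $i\in J$ and $\ga\in\Phi_J$. This proves the claim.

It follows that every ray $\mu+\N\ga$ with $\ga\in\Delta_+\setminus\Phi_J$ contains only finitely many weights. For real $\ga$, this is Lemma \ref{lem-shadow}. For imaginary $\ga$, it follows from Proposition \ref{prop-restricted}, since the multiples of $\ga$ are roots.

Let $0\neq v\in V_\gl$, and let $\gb_1,\ldots,\gb_r$ be the finitely many roots $\gb\in\Delta_+\setminus\Phi_J$ for which $\gl+\gb$ is a weight. All other root spaces of $\cN_J^+$ kill $v$. By the PBW Theorem, $\cU(\cN_J^+)v$ is spanned by the vectors $u_r\cdots u_1v$, where $u_k$ is a product of elements of $\fg_{\gb_k}\ot S$. By the previous paragraph and induction on $r$, this space has only finitely many weights. A weight vector of maximal $J$-height in it is killed by $\cN_J^+$. Thus the $\cL_J$-module $E=V^{\cN_J^+}$ is nonzero.

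If $E'\subseteq E$ is the $\cL_J$-submodule generated by a nonzero weight vector, then $V=\cU(\cN_J^-)E'$. Hence $E'$ is the top component of $V$ for the grading by $J$-height, whichever vector is chosen. Therefore $E=E'$ is simple, and $V\cong L_J(E)$. Finally, $E$ is cuspidal because $\Phi_J\subseteq\inj$.
\end{proof}

\section{Finite multiplicities and isomorphisms}

Fix $J\subset I$ of finite type and a cuspidal $\cL_J$-module $E$. Let $\fg'=[\fg,\fg]$.

\begin{proposition}\label{prop-finite}
The module $V=L_J(E)$ is a Harish-Chandra module if and only if $(\fl_J\cap\fg')\ot\fa$ annihilates $E$ for some ideal $\fa\subseteq S$ of finite codimension.
\end{proposition}

\begin{proof}
Given such an ideal, we may carry out the induction over $\cG/(\fg'\ot\fa)$. Thus $V$ is a quotient of $\cU(\fn_J^-\ot S/\fa)\ot E$. Since $J$ is of finite type, each $f_i$ with $i\notin J$ generates a finite dimensional $\fl_J$-submodule of $\fg$, and these submodules generate $\fn_J^-$. Hence $\cU(\fn_J^-\ot S/\fa)$ is finite dimensional in each $J$-height, and the weight spaces of $V$ are finite dimensional.

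Conversely, suppose that $V$ is a Harish-Chandra module, and fix a weight $\gl$ of $E$. Consider the $s\in S$ such that $e_i\ot s$ kills $V_{\gl+\ga}$ and $V_{\gl+\ga-\ga_i}$ for all $i\in I$ and $\ga\in\Phi_J\cup\{0\}$. They form a subspace of finite codimension. Let $\fa$ be the ideal which it generates. The relation $\ga_i^\vee\ot ss'=[e_i\ot s,f_i\ot s']$ shows that $\ga_i^\vee\ot\fa$ kills each of these spaces $V_{\gl+\ga}$. For $\ga\in\Phi_J$ and $a\in\fa$, the element $2x_\ga\ot a=[\ga^\vee\ot a,x_\ga\ot1]$ then kills $V_\gl$. The ideal $(\fl_J\cap\fg')\ot\fa$ of $\cL_J$ thus kills a nonzero vector of the simple module $E$, and so it kills $E$.
\end{proof}

Assume now that $L_J(E)$ is a Harish-Chandra module. Let $J_0=J_0(E)$ be the set of $i\in I$ for which $\ga_i$ is integrable, and put $P=\fin\cap-\inj$.

\begin{lemma}\label{lem-P}
The subdiagrams $J$ and $J_0$ are disjoint and non-adjacent, and
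$$\inj\cap-\inj=\Phi_J,\qquad P=\Phi_+\setminus\Phi_{J\cup J_0}.$$
If $L_J(E)$ is not integrable, then $P$ is infinite.
\end{lemma}

\begin{proof}
The roots of $\Phi_J$ are injective because $E$ is cuspidal. The other positive real roots raise the $J$-height, so they are locally finite. This gives the first formula. If $i\in J_0$ were adjacent to $j\in J$, then by (R2), $s_i\ga_j$ would be a positive injective root outside $\Phi_J$.

For the second formula, we must show that the integrable roots are those of $\Phi_{J_0}$. The latter are integrable by (R2). Suppose that $\ga$ is a positive integrable root outside $\Phi_{J_0}$, of minimal height. It is not simple. Choose $i$ with $n=\la\ga_i,\ga^\vee\ra>0$. By minimality and (R2), $i\notin J_0$, so $-\ga_i\in\inj$. Then $\gb=s_\ga(-\ga_i)=n\ga-\ga_i$ is positive and injective, so $\gb\in\Phi_J$. But now $-n\ga=-\ga_i-\gb$ is a sum of injective roots, contradicting (R1).

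If $L_J(E)$ is not integrable, then $J\cup J_0\neq I$, since $I$ is connected. If $P$ were finite, all limit roots would be supported on $J\cup J_0$. This contradicts \eqref{eq-dyer}.
\end{proof}

Our results combine to give the classification.

\begin{theorem}\label{thm-main}
Let $A$ be an indecomposable symmetrisable generalised Cartan matrix of indefinite type which satisfies {\rm (H)}, and let $\cG=\fg(A)\ot S$.
\begin{enumerate}
\item[{\rm (i)}] Let $w\in\pm W$, let $J\subset I$ be of finite type, and let $E$ be a cuspidal $\cL_J$-module annihilated by $(\fl_J\cap\fg')\ot\fa$ for some ideal $\fa$ of finite codimension. Then ${}^wL_J(E)$ is a simple Harish-Chandra module. It is non-integrable unless $J=\emptyset$ and $J_0(E)=I$.
\item[{\rm (ii)}] Every non-integrable simple Harish-Chandra module for $\cG$ is isomorphic to one of these.
\item[{\rm (iii)}] Two non-integrable modules ${}^wL_J(E)$ and ${}^{w'}L_{J'}(E')$ of this form are isomorphic if and only if $J=J'$ and $w'^{-1}w=uu_0$, where $u\in W_J$, $u_0\in W_{J_0(E)}$, and $E'\cong{}^uE$.
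\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Theorem \ref{thm-ind} and Proposition \ref{prop-finite}. For (iii), we may take $w'=1$. A twist by $u_0\in W_{J_0}$ does not change the isomorphism class, since the automorphisms $\exp(\mathrm{ad}\,e_i)$ and $\exp(\mathrm{ad}\,f_i)$, $i\in J_0$, are implemented on the module. Also ${}^uL_J(E)\cong L_J({}^uE)$ for $u\in W_J$. The conditions are therefore sufficient.

Suppose that ${}^wL_J(E)\cong L_{J'}(E')$. By Lemma \ref{lem-P}, $w$ maps the infinite set $P\subseteq\Phi_+$ into $\Phi_+$, so $w\in W$. Write $w=w_1w_2$, where $w_2\in W_{J\cup J_0}$ and $w_1$ keeps the positive roots of $\Phi_{J\cup J_0}$ positive. Since $w_2P=P$, the element $w_1$ preserves $\Phi_+$, and so $w_1=1$. Thus $w=uu_0\in W_J\times W_{J_0}$, and $L_J({}^uE)\cong L_{J'}(E')$. Lemma \ref{lem-P} gives $J=J'$, and comparing top components gives $E'\cong{}^uE$.
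\end{proof}

\begin{remark}
When $S=\C$, the condition involving $\fa$ is empty. Cuspidal modules exist exactly when all components of $J$ are of type $A$ or $C$, and they are classified in \cite{Ma}. The set $J_0(E)$ consists of the $i\notin J$, not adjacent to $J$, for which $\ga_i^\vee$ acts on $E$ by a non-negative integer. For example, the non-integrable simple Harish-Chandra modules for $E_{10}$ are the twists of non-integrable simple highest weight modules, and of the modules $L_J(E)$ with $J$ a nonempty union of diagrams of type $A$.

For general $S$, a cuspidal module has bounded multiplicities. By \cite{BLL}, it is a tensor product of evaluation modules for $[\fl_J,\fl_J]\ot S$ with a character of the centre of $\cL_J$. This character need not be a sum of point evaluations, since $\fa$ need not be a radical ideal.
\end{remark}

\section{Integrable modules}

In this section $S=\C$, and (H) is not assumed. Let $T(A)$ be the unital associative algebra with generators $t_i$, $i\in I$, and relations
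$$t_i^2=2t_i,\qquad t_it_j=0\ \hbox{ if }a_{ij}=0,\qquad t_it_jt_i=-a_{ji}t_i\ \hbox{ if }a_{ij}=-1.$$
These relations are satisfied by the operators $\mathrm{ad}\,f_i\,\mathrm{ad}\,e_i$ on $\fh$. We show that any finite dimensional simple $T(A)$-module can take the place of $\fh$. The method is a module version of Kac's construction of a minimal graded Lie algebra from its local part \cite{Kac68}. Constructions of that kind were used to produce $E_{11}$-modules in \cite{BKPPS}.

\begin{theorem}\label{thm-int}
For each finite dimensional simple $T(A)$-module $Y$, there is a simple integrable Harish-Chandra module $V(Y)$ for $\fg$ with zero weight space $Y$, on which $f_ie_i$ acts as $t_i$. In particular, $V(Y)$ determines $Y$ up to isomorphism.
\end{theorem}

\begin{proof}
Let $\widetilde\fg$ be the Lie algebra defined by the usual generators and relations of $\fg$, with the Serre relations omitted. We construct a graded $\widetilde\fg$-module $M=\bigoplus_{n\in\Z}M^n$. Let $M^0=Y$, of weight $0$. Let $M^{\pm1}=\bigoplus_iY_i^\pm$, where $Y_i^\pm=\{y_i^\pm:y\in t_iY\}$ is a copy of $t_iY$ of weight $\pm\ga_i$. For $v\in Y$ and $y\in t_jY$, put
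$$e_iv=(t_iv)_i^+,\qquad f_iv=(t_iv)_i^-,\qquad f_iy_j^+=e_iy_j^-=\delta_{ij}y.$$
For $n\geq1$, let $M^{n+1}=\bigoplus_je_j\ot M^n$, with $e_j$ acting on $M^n$ by $x\mapsto e_j\ot x$, and define recursively
$$f_i(e_j\ot x)=e_jf_ix-\delta_{ij}\ga_i^\vee x.$$
Define $M^{-n-1}$ symmetrically. The relation $[e_i,f_j]=\delta_{ij}\ga_i^\vee$ holds on $M^n$ by definition if $n\neq0$. It holds on $M^0$ because $e_if_j=f_je_i=\delta_{ij}t_i$ there. Thus $M$ is a $\widetilde\fg$-module, generated by $Y$. Its weights lie in $Q_\R^+\cup-Q_\R^+$, and each $M^n$ is finite dimensional.

Let $V=\bigoplus_nV^n$ be the quotient of $M$ by the largest submodule which meets $Y$ trivially. Since $Y$ is simple, so is $V$. A homogeneous vector of positive degree which is killed by all the $f_k$ generates a submodule in positive degrees, and so is zero. For $y\in t_iY$, the vector $e_iy_i^+$ is killed by the $f_k$ with $k\neq i$ for reasons of weight, and
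$$f_ie_iy_i^+=(t_iy-2y)_i^+=0.$$
Hence $V_{n\ga_i}=0$ for $n\geq2$, and by symmetry also for $n\leq-2$.

We now verify the Serre relations. For $i\neq j$, the element $\sigma=(\mathrm{ad}\,e_i)^{1-a_{ij}}e_j$ commutes with all the $f_k$ in $\widetilde\fg$. It is enough to prove that $\sigma V^{-2}=0$. Indeed, the lower degrees are obtained from $V^{-2}$ by applying the $f_k$. And if $n\geq-1$ and $\sigma V^{n-1}=0$, then $\sigma V^n$ has positive degree and is killed by all the $f_k$, so it is zero.

The weights of $V^{-2}$ have the form $-\ga_k-\ga_l$ with $k\neq l$. Adding the weight of $\sigma$ gives an element of non-negative height, which lies in $Q_\R^+$ only if $\{k,l\}=\{i,j\}$. So we need only consider the vectors $\sigma f_if_jv$ and $\sigma f_jf_iv$, for $v\in Y$. They have weight $-a_{ij}\ga_i$, and therefore vanish if $a_{ij}\leq-2$. If $a_{ij}=0$, they vanish because $\sigma f_jv=(t_it_jv)_i^+=0$ and $\sigma f_iv=-(t_jt_iv)_j^+=0$. If $a_{ij}=-1$, then $\sigma f_jv\in V_{2\ga_i}=0$, and
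\begin{align*}
\sigma f_jf_iv&=(e_i^2e_j-2e_ie_je_i+e_je_i^2)f_jf_iv\\
&=-a_{ji}e_it_iv-2e_it_jt_iv\\
&=-2(a_{ji}t_iv+t_it_jt_iv)_i^+=0.
\end{align*}
The Serre relations among the $f_i$ follow by symmetry. By the Gabber-Kac Theorem \cite[Theorem 9.11]{Kac}, $V$ is a $\fg$-module. It is integrable because $e_i^2$ and $f_i^2$ kill the generating subspace $Y$.
\end{proof}

\begin{corollary}\label{cor-wild}
Suppose that $A$ is simply laced, with Dynkin diagram $\Gamma$. There is an injection from the isomorphism classes of finite dimensional irreducible representations of the free group $\pi_1(\Gamma)$ to those of simple integrable Harish-Chandra modules for $\fg$.
\end{corollary}

\begin{proof}
Let $R$ be such a representation. For adjacent $i,j$, choose $c_{ij}=c_{ji}^{-1}\in GL(R)$ so that the products along closed paths give the action of $\pi_1(\Gamma)$. Put $c_{ii}=2$, and $c_{ij}=0$ in the remaining cases. Let $\widetilde Y=\bigoplus_{i\in I}R_i$ be a sum of copies of $R$, and let $t_i$ send $r\in R_j$ to $c_{ij}r\in R_i$. The relations of $T(A)$ hold. Put $Y=\widetilde Y/\bigcap_i\ker t_i$. Each $R_i$ maps isomorphically onto $t_iY$, and every nonzero submodule of $Y$ meets one of these spaces. Products of generators along paths carry these spaces isomorphically to one another, and along closed paths they give the action of $\pi_1(\Gamma)$. Hence $Y$ is simple and determines $R$. Now apply Theorem \ref{thm-int}.
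\end{proof}

\begin{remark}
The complete graph on four vertices is hyperbolic, and its fundamental group is free of rank three. For this algebra, Theorem \ref{thm-main} lists all the non-integrable simple Harish-Chandra modules. A list of the integrable ones would contain a classification of irreducible triples of invertible matrices up to simultaneous conjugation. In the simply laced case, the operators $1-t_i$ define representations of $W$ on the spaces $Y$; representations of this kind were studied by Hu \cite{Hu}.
\end{remark}

\begin{remark}
Two questions remain open. First, Corollary \ref{cor-wild} gives no continuous families when $\Gamma$ is a tree, and we do not know whether the integrable problem is wild for $E_{10}$. Second, hypothesis (H) was used only through Proposition \ref{prop-wedge}. That proposition fails for indefinite matrices of rank two, where there are just two limit rays. We do not know whether Theorem \ref{thm-main} remains true without (H).
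\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo} R. Borcherds, {\em Vertex algebras, Kac-Moody algebras, and the Monster}, Proc. Nat. Acad. Sci. U.S.A. {\bf 83} (1986), 3068--3071.

\bibitem{BKPPS} G. Bossard, A. Kleinschmidt, J. Palmkvist, C. Pope, and E. Sezgin, {\em Beyond $E_{11}$}, J. High Energy Phys. (2017), no. 5, 020.

\bibitem{BLL} D. Britten, M. Lau, and F. Lemire, {\em Weight modules for current algebras}, J. Algebra {\bf 440} (2015), 245--263.

\bibitem{CCMTZ} L. Carbone, T. Coelho, S. Murray, F. Thurman, and S. Zhu, {\em Growth of root multiplicities along imaginary root strings in Kac-Moody algebras}, arXiv:2403.01687.

\bibitem{Ch} V. Chari, {\em Integrable representations of affine Lie-algebras}, Invent. Math. {\bf 85} (1986), 317--335.

\bibitem{CP1} V. Chari and A. Pressley, {\em Integrable representations of twisted affine Lie algebras}, J. Algebra {\bf 113} (1988), 438--464.

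\bibitem{CP2} V. Chari and A. Pressley, {\em Integrable representations of Kac-Moody algebras: results and open problems}, in: Infinite-dimensional Lie algebras and groups (Luminy, 1988), World Scientific, 1989.

\bibitem{DG} I. Dimitrov and D. Grantcharov, {\em Classification of simple weight modules over affine Lie algebras}, arXiv:0910.0688.

\bibitem{DMP} I. Dimitrov, O. Mathieu, and I. Penkov, {\em On the structure of weight modules}, Trans. Amer. Math. Soc. {\bf 352} (2000), 2857--2869.

\bibitem{Dy} M. Dyer, {\em Imaginary cone and reflection subgroups of Coxeter groups}, Dissertationes Math. {\bf 545} (2019); numbering as in arXiv:1210.5206.

\bibitem{DHR} M. Dyer, C. Hohlweg, and V. Ripoll, {\em Imaginary cones and limit roots of infinite Coxeter groups}, Math. Z. {\bf 284} (2016), 715--780.

\bibitem{Fe} S. Fernando, {\em Lie algebra modules with finite-dimensional weight spaces, I}, Trans. Amer. Math. Soc. {\bf 322} (1990), 757--781.

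\bibitem{FT} V. Futorny and A. Tsylke, {\em Classification of irreducible nonzero level modules with finite-dimensional weight spaces for affine Lie algebras}, J. Algebra {\bf 238} (2001), 426--441.

\bibitem{HLR} C. Hohlweg, J.-P. Labb\'e, and V. Ripoll, {\em Asymptotical behaviour of roots of infinite Coxeter groups}, Canad. J. Math. {\bf 66} (2014), 323--353.

\bibitem{Hu} H. Hu, {\em Representations of Coxeter groups of Lusztig's $a$-function value $1$}, preprint, 2023.

\bibitem{Kac68} V. Kac, {\em Simple irreducible graded Lie algebras of finite growth}, Math. USSR-Izv. {\bf 2} (1968), 1271--1311.

\bibitem{Kac} V. Kac, {\em Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{La} M. Lau, {\em Classification of Harish-Chandra modules for current algebras}, Proc. Amer. Math. Soc. {\bf 146} (2018), 1015--1029.

\bibitem{Mar} T. Marquis, {\em On the structure of Kac-Moody algebras}, Canad. J. Math. {\bf 73} (2021), 1124--1152.

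\bibitem{Ma} O. Mathieu, {\em Classification of irreducible weight modules}, Ann. Inst. Fourier (Grenoble) {\bf 50} (2000), 537--592.

\end{thebibliography}

\end{document}
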